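\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\be}{\mathbf e}
\newcommand{\tT}{\widetilde T}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
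\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\kq}{\mathfrak q}
\newcommand{\ko}{\mathfrak o}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{\LARGE Berry--Esseen bounds for Azadkia--Chatterjee's conditional graph correlation under arbitrary laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Han and Li proved a central limit theorem for the Azadkia--Chatterjee conditional graph correlation under continuity assumptions on the distribution function, the covariate density and the regression functions. We remove all three assumptions and give a rate. For every law, ties included, the Kolmogorov distance to normality is at most $C/(\sqrt n\,\sigma_n)$ times a power of $\log(e+1/\sigma_n)$. Here $\sigma_n^2/n$ is the variance and $C$ depends only on the dimensions. The bound is sharp up to the logarithm. We show that $\sigma_n$ is bounded away from zero whenever the population coefficient $T$ lies in $(0,1)$, so that the rate is then $n^{-1/2}$, and we characterize degeneracy at $T=0$. At $T=1$, normality persists on a finer scale in dimension at least three, under a local condition on the density. We also give a variance estimator that is consistent under every law.
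\end{abstract}

\section{Introduction}

Let $Y$ be a real random variable with law $\mu$, and let $\bX\in\R^p$ and $\bZ\in\R^q$ be random vectors. Write $\bW=(\bX,\bZ)$ and $d=p+q$. To measure what $\bX$ adds to $\bZ$ in predicting $Y$, \citet{AC} proposed $T=\tau/\kappa$, where
\[
\tau=\int\E\big[\var\{\P(Y\ge t\mid\bW)\mid\bZ\}\big]\dd\mu(t),\qquad
\kappa=\int\E\big[\var\{\Ind(Y\ge t)\mid\bZ\}\big]\dd\mu(t).
\]
This is defined whenever $Y$ is not almost surely a function of $\bZ$. It equals $0$ exactly under conditional independence of $Y$ and $\bX$ given $\bZ$, and $1$ exactly when $Y$ is a function of $\bW$.

Given $n\ge2$ independent copies of $(\bX,Y,\bZ)$, let $R_i=\#\{j:Y_j\le Y_i\}$. Let $M(i)$ and $N(i)$ index the nearest neighbors (NNs) of $\bW_i$ and $\bZ_i$, with ties broken uniformly at random. The conditional graph correlation is $T_n=\tau_n/\kappa_n$, where
\[
\tau_n=\frac1{n^2}\sum_{i=1}^n\big(R_i\wedge R_{M(i)}-R_i\wedge R_{N(i)}\big),\qquad
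\kappa_n=\frac1{n^2}\sum_{i=1}^n\big(R_i-R_i\wedge R_{N(i)}\big),
\]
and $T_n=0$ if $\kappa_n=0$. Azadkia and Chatterjee showed that $\tau_n\to\tau$ and $\kappa_n\to\kappa$ almost surely, for every law.

The distribution theory is narrower. Put
\[
\tT_n=\tau_n-T\kappa_n,\qquad \sigma_n^2=n\var(\tT_n),
\]
so that $T_n-T=\tT_n/\kappa_n$. The main result of \citet[Theorem 4.1]{GHL} is that $\sqrt n(\tT_n-\E\tT_n)$ converges in law to $N(0,\sigma^2)$, with an explicit $\sigma^2$. It assumes that the joint distribution function is continuous, that $\bW$ has a density continuous on its support, and that $\P(Y\ge t\mid\bW=\cdot)$ and $\P(Y\ge t\mid\bZ=\cdot)$ are almost everywhere continuous. This excludes discrete responses, categorical covariates and data on manifolds. The theorem gives no rate, and away from conditional independence the positivity of $\sigma^2$ is left as a hypothesis.

This paper makes four contributions.
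\begin{enumerate}
\item For every law and every $n$, the Kolmogorov distance between the standardized $\tT_n$ and $N(0,1)$ is at most
\[
\frac{C\,\{\log(e+1/\sigma_n)\}^c}{\sqrt n\,\sigma_n},
\]
with $C=C(p,q)$ and $c$ absolute. This is sharp up to the logarithm (Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}).
\item The scale $\sigma_n$ is bounded away from zero whenever $0<T<1$, and we give an exact criterion for $T=0$ (Theorem~\ref{thm:main}). For $T=1$ we have $\sigma_n\to0$, yet normality holds when $d\ge3$, under a local condition on the density (Theorem~\ref{thm:perfect}).
\item We expand $\sigma_n^2$ under every law. If $\bW$ merely has a density, the limit exists and is a sum of five nonnegative terms (Theorem~\ref{thm:var}).
\item We construct a variance estimator that is consistent under every law (Theorem~\ref{thm:est}).
\end{enumerate}
We have not been able to remove the logarithm, which matters only when $\sigma_n$ is small, or to prove normality at $T=1$ when $d=2$. As in \citet{GHL}, the statistic is centered at its mean, and inference on $T$ itself also needs control of the bias.

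\subsection{Related literature}

Most earlier work concerns the rank correlation of \citet{Cha21} and its unconditional NN version $\xi_n$.
\begin{enumerate}
\item Under independence, asymptotic normality of $\xi_n$ is due to \citet{DGS} and \citet{SDH}. \citet{HLW} extended it to arbitrary marginal laws. They also showed that the rescaled variance fails to converge when the covariate has the Cantor distribution.
\item Under dependence, \citet{LH} proved a central limit theorem (CLT) for $\xi_n$ for continuous laws, excluding perfect dependence, which their Remark 1.2 lists as open. \citet{Kro} treated arbitrary laws for Chatterjee's univariate coefficient, which uses the ordering of the real line in place of an NN graph (NNG).
\item The bias of $\xi_n$ and its correction are studied by \citet{ACH}. \citet{DH} compare its limiting variance with the semiparametric efficiency bound.
\item General normal approximation bounds for NN statistics appear in \citet{Cha08} and \citet{LP}. They assume that distances have no ties and that each summand is local, which fails for ranks.
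\end{enumerate}
We know of no earlier rate for $\xi_n$ or $T_n$ under general dependence.

\subsection{Technical ingredients}

\citet{LH} and \citet{GHL} apply Stein's method to a H\'ajek representation, whose error has no rate in general. We apply it to the rank statistic itself. Through the ranks, any two observations interact, but only at order $1/n$, and this is small enough. We use the covariance identity of \citet{Cha08} and the monotonicity argument of \citet{SZ19,SZ25}. The near-optimal dependence on $\sigma_n$ comes from a reverse Efron--Stein inequality, modelled on the reverse Poincar\'e inequality of \citet{ST}.

For the variance we do use a representation in the spirit of \citet{LH}, written in $L^2(\mu)$ so that its terms are nearly orthogonal. An approximation argument of \citet{Sto} replaces all continuity assumptions. The variance bound under perfect dependence uses a shielding argument of the type in \citet{AB}.

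\subsection{Paper organization and notation}

\paragraph*{Paper organization.}
Section~\ref{sec:uncond} contains the results on NNGs and a bound for a family of statistics that includes $\xi_n$ and $\tT_n$. Section~\ref{sec:inf} describes the inferential procedure, and Section~\ref{sec:theory} gives the theory for $T_n$. The proofs are in the appendices.

\paragraph*{Notation.}
Let $[n]=\{1,\dots,n\}$ and $(x)_m=x(x-1)\cdots(x-m+1)$. The Euclidean norm is $|\cdot|$, while $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\mu)$ or $L^2(\mu\otimes\mu)$. Let $\mu_n$ be the empirical law of the $Y_i$, let $F$ and $F_n$ be the distribution functions of $\mu$ and $\mu_n$, and put $I_i(t)=\Ind(Y_i\ge t)$. With $\Phi$ the standard normal distribution function, set
\[
\dK(\Theta)=\sup_x\Big|\P\Big(\frac{\Theta-\E\Theta}{\sd(\Theta)}\le x\Big)-\Phi(x)\Big|,\qquad \ell(t)=\log(e+1/t).
\]
Positive constants $C$ depend only on $p,q$, and exponents $c$ are absolute. Both may change from line to line. Constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ may depend on the law.

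\section{Revisiting the unconditional correlation coefficient}\label{sec:uncond}

\subsection{Probabilistic results on NNGs}

We realize the tie-breaking by independent uniform marks $U_{ij}$, independent of the data, with a separate set for each graph. Index $i$ orders the other indices lexicographically by $(|\bW_j-\bW_i|,U_{ij})$. Write $i\to_Kj$ if $j$ is among the first $K$, so that $i\to_1M(i)$. Put
\[
D_i^M=\#\{j:M(j)=i\},\qquad A_{ij}^M=\Ind\{M(i)=j\}+\Ind\{M(j)=i\},
\]
and note that $\sum_jA^M_{ij}=1+D_i^M$. Define $D_i^N$ and $A_{ij}^N$ in the same way from $\bZ$. The next two lemmas hold for every law, and also with $(\bZ,N)$ in place of $(\bW,M)$. They are versions with ties of results of \citet{BB} and \citet{Sto}.

\begin{lemma}[Degrees]\label{lem:deg}
There is $\gamma=\gamma(d)$ such that, for all $j,K,m\ge1$,
\[
\E\big[(\#\{i:i\to_Kj\})_m\mid\bW_1,\dots,\bW_n\big]\le(\gamma K)^m .
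\]
\end{lemma}

\begin{lemma}[Transfer to neighbors]\label{lem:stone}
\begin{enumerate}
\item If $g$ is a bounded measurable map into a separable Hilbert space and $1\le K=o(n)$, then $\E\,K^{-1}\sum_{j:1\to_Kj}\|g(\bW_j)-g(\bW_1)\|^2\to0$.
\item If $\psi$ is bounded and measurable, then $\E[(D_1^M-1)\psi(\bX_1,Y_1,\bZ_1)]\to0$.
\end{enumerate}
\end{lemma}

Add the origin to a unit-rate Poisson process on $\R^d$, and let $D$ be its in-degree in the NNG. Let $\ko_d=\E D(D-1)$, and let $\kq_d$ be the probability that the origin is the NN of its NN. By the Mecke formula, $\E D=1$ and these are the constants used by \citet{GHL}. The next lemma takes the place of their Lemmas 2.1--2.3 and needs no continuity of the density.

\begin{lemma}[Poisson limits and decoupling]\label{lem:poisson}
Let $\bW$ be absolutely continuous. For $\P_{\bW}$-almost every $w$, the following hold conditionally on $\bW_1=w$.
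\begin{enumerate}
\item $\E(D_1^M-1)^2\to\ko_d$ and $\E\sum_j(A_{1j}^M)^2\to2(1+\kq_d)$. The same holds for $N$, with $q$ in place of $d$.
\item $\E\sum_jA_{1j}^MA_{1j}^N\to0$. Moreover, $\E[(D_1^M-1)\psi_n]\to0$ for any uniformly bounded functions $\psi_n$ of the set $\{(\bW_j,A_{1j}^N):A_{1j}^N>0\}$.
\end{enumerate}
\end{lemma}

\subsection{A Berry--Esseen bound}

For $\theta\in[-1,1]^3$, let
\[
\Theta_n=\frac1{n^2}\sum_{i=1}^n\big\{\theta_1(R_i\wedge R_{M(i)})+\theta_2(R_i\wedge R_{N(i)})+\theta_3R_i\big\},\qquad \varsigma_n^2=n\var(\Theta_n).
\]

\begin{theorem}[Normal approximation under every law]\label{thm:BE}
For every law of $(\bX,Y,\bZ)$, every $\theta$ and every $n\ge2$, we have $\varsigma_n\le C$. If $\varsigma_n>0$, then
\[
\dK(\Theta_n)\le\frac{C\,\ell(\varsigma_n)^c}{\sqrt n\,\varsigma_n}.
\]
\end{theorem}

For continuous $Y$, the unconditional coefficient
\[
\xi_n=\frac6{n^2-1}\sum_{i=1}^nR_i\wedge R_{M(i)}-\frac{2n+1}{n-1}
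\]
is an affine function of $\Theta_n$ with $\theta=(1,0,-1)$. So $\dK(\xi_n)=O(n^{-1/2})$ whenever $n\var(\xi_n)$ is bounded away from zero.

\subsection{Perfect dependence}

Theorem~\ref{thm:BE} remains informative until $n\varsigma_n^2$ falls to a power of $\log n$. This lets us treat the case left open by \citet{LH} in dimension at least three.

\begin{theorem}[Normality under perfect dependence]\label{thm:perfect}
Let $d\ge3$ and $Y=g(\bW)$ with $g$ measurable. Suppose that, on some open cube, $\bW$ has a density bounded away from $0$ and $\infty$, and $g$ is not almost everywhere constant. Then, for $\theta=(1,0,-1)$ and large $n$,
\[
\varsigma_n^2\gtrsim n^{-2/d},\qquad \dK(\Theta_n)\lesssim n^{1/d-1/2}(\log n)^c .
\]
In particular, the standardized $\xi_n$ is asymptotically normal if $Y$ is continuous.
\end{theorem}

\section{Statistical inference of $T_n$}\label{sec:inf}

From now on $Y$ is not almost surely a function of $\bZ$, and $s=1-T$. Using regular conditional distributions, define
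\[
G_i^W(t)=\P(Y_i\ge t\mid\bW_i),\quad G_i^Z(t)=\P(Y_i\ge t\mid\bZ_i),\quad \eps_i=I_i-G_i^W,\quad \eta_i=I_i-G_i^Z .
\]
Then $\E\|\eta_i\|^2=\kappa$ and $\E\|\eps_i\|^2=s\kappa$. The fluctuations of $T_n$ have an i.i.d.\ part, given by
\[
L_i=s\|\eta_i\|^2-\|\eps_i\|^2+h(Y_i),\qquad h(t)=s\,\E\eta_1(t)^2-\E\eps_1(t)^2 .
\]
Note that $\int h\dd\mu=0$ and $\E L_i=0$. Each graph contributes vertex terms and edge terms:
\begin{align*}
u_i&=(D_i^M-1)a_i,& a_i&=\ip{\eps_i}{G_i^W},& u_{ij}&=A_{ij}^M\ip{\eps_i}{\eps_j},\\
v_i&=(D_i^N-1)b_i,& b_i&=\ip{\eta_i}{G_i^Z},& v_{ij}&=A_{ij}^N\ip{\eta_i}{\eta_j}.
\end{align*}
We shall see that $\sigma_n^2$ is asymptotically the mean of
\begin{equation}\label{eq:Psi}
\Psi_i=L_i^2+(u_i-sv_i)^2+\sum_{j\ne i}\Big\{\tfrac12(u_{ij}-sv_{ij})^2-2s\,u_iv_{ij}\Big\}.
\end{equation}
This suggests the following procedure.

\begin{description}
\item[Step 1] (Variance). Choose $K=K_n\to\infty$ with $K=o(n)$. Let $\widehat G_i^W=K^{-1}\sum_{j:i\to_Kj}I_j$, and define $\widehat G_i^Z$ likewise. Let $\widehat T$ be $T_n$ truncated to $[0,1]$, and put
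\[
\widehat h=\frac1n\sum_{i=1}^n\big\{I_iI_{M(i)}-(1-\widehat T)I_iI_{N(i)}-\widehat TI_i\big\}.
\]
Form $\widehat\Psi_i$ from \eqref{eq:Psi} by substituting $(\widehat G^W,\widehat G^Z,\widehat T,\widehat h,\mu_n)$ for $(G^W,G^Z,T,h,\mu)$. Set $\widehat\sigma_n^2=\max\{0,n^{-1}\sum_i\widehat\Psi_i\}$.

\item[Step 2] (Bias). Take estimators $\widehat B^\tau_n$ and $\widehat B^\kappa_n$, possibly zero, with
\begin{equation}\label{eq:bias}
\widehat B^\tau_n=\E\tau_n-\tau+o_\P(n^{-1/2}),\qquad \widehat B^\kappa_n=\E\kappa_n-\kappa+o_\P(n^{-1/2}).
\end{equation}
Put $T_n^{\rm bc}=(\tau_n-\widehat B^\tau_n)/(\kappa_n-\widehat B^\kappa_n)$. Smoothness conditions for \eqref{eq:bias} are given by \citet{ACH} and \citet[Theorem 4.3]{GHL}.

\item[Step 3] (Interval). Report $T_n^{\rm bc}\pm\Phi^{-1}(1-\alpha/2)\,\widehat\sigma_n/(\kappa_n\sqrt n)$.
\end{description}

Since $\int I_iI_j\dd\mu_n=(R_i\wedge R_j)/n$, Step 1 takes $O(n\log n+nK^2)$ operations once the neighbors are found. This is $O(n\log n)$ for $K=\lceil\sqrt{\log n}\rceil$. Unlike the estimator of \citet{GHL}, ours involves a choice of $K$.

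\section{Theory}\label{sec:theory}

Define the conditional covariance kernels $\Sigma_i^W=\E(\eps_i\otimes\eps_i\mid\bW_i)$ and $\Sigma_i^Z=\E(\eta_i\otimes\eta_i\mid\bZ_i)$. Put $\omega_i^W=\|\Sigma_i^W\|^2$ and $\omega_i^Z=\|\Sigma_i^Z\|^2$. Almost surely, $\omega_i^Z>0$ exactly when the conditional law of $Y_i$ given $\bZ_i$ is nondegenerate, and likewise for $\bW$. Indeed, $\|I_i-I_j\|^2=|F(Y_i)-F(Y_j)|$, and $F$ is injective on a set of full $\mu$-measure.

\subsection{CLT}

\begin{theorem}[Berry--Esseen bound for $\tT_n$]\label{thm:main}
Assume only that $Y$ is not almost surely a function of $\bZ$.
\begin{enumerate}
\item For every $n\ge2$ with $\sigma_n>0$,
\[
\dK(\tT_n)\le\frac{C\,\ell(\sigma_n)^c}{\sqrt n\,\sigma_n}.
\]
\item We have $\liminf_n\sigma_n^2\ge T^2\,\E\omega_1^W$. If $0<T<1$, this is positive and $\dK(\tT_n)=O(n^{-1/2})$.
\item Let $T=0$ and $\pi_n=\P(\omega_1^Z>0,\ A_{1j}^M\ne A_{1j}^N\text{ for some }j)$. Then $\liminf_n\sigma_n>0$ if and only if $\liminf_n\pi_n>0$. This holds if, with positive probability, the conditional laws of $Y$ and of $\bX$ given $\bZ$ are both nondegenerate.
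\item Let $T=1$. Then $\sigma_n\to0$. Under the hypotheses of Theorem~\ref{thm:perfect}, still $\dK(\tT_n)\to0$.
\end{enumerate}
\end{theorem}

Some condition is needed in (iii). For example, if $\bX=\bZ$ is absolutely continuous, then $M=N$ and $T_n=0$ almost surely.

The rate carries over to the ratio $T_n$. Let $\overline T_n=\E\tau_n/\E\kappa_n$, which tends to $T$, and let $\overline\sigma_n^2=n\var(\tau_n-\overline T_n\kappa_n)$.

\begin{corollary}[Berry--Esseen bound for $T_n$]\label{cor:ratio}
If $\liminf_n\sigma_n>0$, in particular if $0<T<1$, then $\overline\sigma_n-\sigma_n\to0$ and
\[
\sup_x\Big|\P\Big(\frac{\sqrt n\,\E\kappa_n}{\overline\sigma_n}\,(T_n-\overline T_n)\le x\Big)-\Phi(x)\Big|=O(n^{-1/2}).
\]
\end{corollary}

\begin{proposition}[Sharpness]\label{prop:sharp}
There are $n_0$ and $\delta>0$, depending only on $p,q$, with the following property. For every $n\ge n_0$ and $x\in(0,\delta]$, some law has $\sigma_n=x$ and
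\[
\dK(\tT_n)\ge\delta\min\{1,(\sqrt n\,\sigma_n)^{-1}\}.
\]
\end{proposition}

\subsection{The variance}

\begin{theorem}[Variance expansion and limit]\label{thm:var}
\begin{enumerate}
\item Under every law, $\sigma_n^2=\E\Psi_1+o(1)$.
\item If $\bW$ is absolutely continuous, then $\sigma_n^2$ converges to
\begin{equation}\label{eq:five}
\sigma^2=\E L_1^2+\ko_d\,\E a_1^2+(1+\kq_d)\,\E\omega_1^W+s^2\big\{\ko_q\,\E b_1^2+(1+\kq_q)\,\E\omega_1^Z\big\},
\end{equation}
and $\sqrt n(\tT_n-\E\tT_n)$ converges in law to $N(0,\sigma^2)$. Moreover, $\sigma^2>0$ if and only if $T<1$.
\end{enumerate}
\end{theorem}

Part (ii) contains Theorem 4.1 of \citet{GHL} and drops their three continuity assumptions. It also shows that the hypothesis $\sigma^2>0$ in their Theorem 4.4 just means $T<1$.

\begin{remark}
Without a density the limit need not exist. Take $\bZ$ constant, $X$ Cantor distributed, and $Y$ uniform and independent of $X$. The two graphs are then independent. By \eqref{eq:null} below, $\sigma_n^2$ equals a positive multiple of the nonconvergent variance of \citet{HLW}, plus a convergent term. Their example also shows that the convergence of $n\var(\xi_n)$ for all continuous laws, stated in \citet[Proposition 1.2(i)]{LH}, needs a further hypothesis. We do not use that statement.
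\end{remark}

\subsection{Estimation of the variance and inferential validity}

\begin{theorem}[Consistency and coverage]\label{thm:est}
Under every law, $\widehat\sigma_n^2-\sigma_n^2\to0$ in probability. If $\liminf_n\sigma_n>0$, then $\sqrt n\,\kappa_n(T_n-\overline T_n)/\widehat\sigma_n$ converges in law to $N(0,1)$. If \eqref{eq:bias} also holds, the interval in Step 3 covers $T$ with probability tending to $1-\alpha$.
\end{theorem}

\appendix

\section{Proofs of the results on NNGs}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
Cover $\R^d\setminus\{0\}$ by $\gamma-1$ circular cones of half-angle $\pi/8$. If $x,y$ lie in one cone and $|y|\le|x|$, then $|x-y|<|x|$. Fix the locations and move the apex to $\bW_j$. In each cone, only the first $K$ points in order of distance can satisfy $i\to_Kj$. If $r$ other points coincide with $\bW_j$, each satisfies it with probability at most $K/r$. So the conditional probabilities of the events $\{i\to_Kj\}$ sum to at most $\gamma K$. These events are conditionally independent, since each uses only the marks of $i$. The bound follows.
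\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stone}]
For $\chi\ge0$, exchangeability and Lemma~\ref{lem:deg} give
\[
\E\,K^{-1}\sum_{j:1\to_Kj}\chi(\bW_j)=K^{-1}\E\big[\chi(\bW_1)\,\#\{i:i\to_K1\}\big]\le\gamma\,\E\chi(\bW_1).
\]
By density in $L^2(\P_{\bW})$, it therefore suffices to prove (i) for bounded Lipschitz $g$. That case holds because the distance from $\bW_1$ to its $K$th NN tends to zero in probability. For (ii), let $\bar\psi(\bW_1)=\E(\psi\mid\bW_1)$. The expectation equals $\E\bar\psi(\bW_{M(1)})-\E\bar\psi(\bW_1)$, which tends to zero by (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
There are no ties, so all degrees are at most $\gamma$. Let $w=(x,z)$ be such that $w$ and $z$ are Lebesgue points of the densities $f_W$ and $f_Z$, with positive values. For fixed $R$, consider the ball and the slab
\[
B_n=\{w':|w'-w|\le R(nf_W(w))^{-1/d}\},\qquad S_n=\{(x',z'):|z'-z|\le R(nf_Z(z))^{-1/q}\}.
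\]
Both have probability $O(1/n)$. Their intersection has volume $O(n^{-1-p/d})$, and hence probability $o(1/n)$ by the Lebesgue point property. So the restrictions of $\{\bW_j\}_{j\ge2}$ to $B_n$ and to $S_n$ are jointly within $o(1)$, in total variation, of two independent Poisson processes. After rescaling, the first process and the $z$-projection of the second converge in total variation to unit-rate processes on balls of radius $R$.

Suppose each of the cones above, with apex $w$, contains a sample point within half the radius of $B_n$. Then the $M$-edges at vertex $1$ are determined by the points in $B_n$. The same holds for the $N$-edges and $S_n$, with cones in $\R^q$. The upper limit in $n$ of the probability that either condition fails tends to zero as $R\to\infty$.

Letting $n\to\infty$ and then $R\to\infty$ gives (i), because $\sum_j(A_{1j}^M)^2=1+D_1^M+2\,\Ind\{M(M(1))=1\}$. It also shows that $\E D_1^M\to1$ and that $D_1^M$ is asymptotically independent of $\psi_n$. Finally, when both conditions hold, a common neighbor of $1$ in the two graphs must lie in $B_n\cap S_n$. This proves (ii).
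\end{proof}

\paragraph*{An interaction graph.}
Let $\zeta_i$ consist of $(\bX_i,Y_i,\bZ_i)$ and the marks $(U_{ij})_j$ for both graphs. Take independent copies $\zeta^0,\zeta^1,\zeta^2$ of $\zeta=(\zeta_i)_i$. A \emph{selection} $\be\in\{0,1,2\}^n$ defines the sample $\zeta^{\be}=(\zeta_i^{e_i})_i$, which has the law of $\zeta$.

Fix a selection $\be$, and call $\mathbf0$ and $\be$ the \emph{bases}. Define an undirected graph $\cG$ on $[n]$ as follows. Join $i$ and $j$ if $i\to_3j$ or $j\to_3i$, for $\bW$ or for $\bZ$, under some selection that agrees with a base outside $\{i,j\}$. Let $B(j)$ consist of $j$ and its neighbors, let $\nu_j=\#B(j)$, and put $(\cA x)_j=\sum_{k\in B(j)}x_k$.

For a random array $x=(x_j)_{j\in[n]}$, write $\|x\|_{(m)}=(n^{-1}\sum_j\E|x_j|^m)^{1/m}$. Call a nonnegative array \emph{tame} if $\|x\|_{(m)}\le Cm^c$ for all $m\ge1$, uniformly in $n$, $\be$ and the law.

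\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item If a selection differs from a base in at most two places, all edges of its two NNGs belong to $\cG$. If two such selections differ only at $j$, then for $i\notin B(j)$ they have the same $M(i)$ and $N(i)$, and neither index equals $j$.
\item The array $\nu$ is tame. If $x$ and $y$ are tame, so are $x+y$, $xy$, $\cA x$, and the constant array $\bar x=n^{-1}\sum_jx_j$.
\item If $x$ and $y$ are tame, then $\|xy\|_{(1)}\le C\|x\|_{(1)}\,\ell(\|x\|_{(1)})^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Changing an observation other than $i$ and $j$ moves $j$ by at most one place in the order of $i$. This gives the first claim. For $i\notin B(j)$, the index $j$ is then first in the order of $i$ under neither selection, and the order of the other indices is unchanged.

(ii) The degree of $j$ is at most a sum of boundedly many counts. There is one count for each choice of the base, the space ($\bW$ or $\bZ$), the direction, the copy used at $j$, and the copy used at its neighbor. Let $D$ be one such count, and suppose that distinct $i_1,\dots,i_m$ are all counted. Use the prescribed copies at $j,i_1,\dots,i_m$ simultaneously. In the resulting sample, $i_l\to_{m+2}j$ for all $l$, or $j\to_{m+2}i_l$ for all $l$, according to the direction. By exchangeability and Lemma~\ref{lem:deg}, this has probability at most $\{\gamma(m+2)\}^m/(n-1)_m$. Hence $\E(D)_m\le\{\gamma(m+2)\}^m$. Since $D^m\le(2m)^m+2^m(D)_m$, the array $\nu$ is tame.

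Sums, products and averages are handled by H\"older's inequality. Finally,
\[
(\cA x)_j^m\le\nu_j^{m-1}\sum_{k\in B(j)}x_k^m\le\sum_{k\in B(j)}\big(\nu_j^{2m}+x_k^{2m}\big),
\]
so $\|\cA x\|_{(m)}^m\le\|\nu\|_{(2m+1)}^{2m+1}+\|\nu\|_{(2)}\|x\|_{(4m)}^{2m}$.

(iii) H\"older's inequality gives $\|xy\|_{(1)}\le\|x\|_{(1)}^{1-1/m}\|x\|_{(2)}^{1/m}\|y\|_{(2m)}$. Take $m=\ell(\|x\|_{(1)})$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose $\phi_i$ is a function of the directed edges at $i$ in the two NNGs, and of the data at $i$ and at its neighbors. Then $\var(\sum_i\phi_i)\le Cn\|\phi\|_{(4)}^2$.
\end{lemma}

\begin{proof}
Let $J_j$ be the set of $i$ for which $\phi_i$ changes when $\zeta_j^0$ is replaced by $\zeta_j^1$. This set is invariant under exchanging the two copies. By Lemma~\ref{lem:graph}(i), it lies within distance two of $j$ in $\cG$. The Efron--Stein and Cauchy--Schwarz inequalities give
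\[
\var\Big(\sum_i\phi_i\Big)\le2\sum_j\E\Big(\sum_{i\in J_j}|\phi_i|\Big)^2\le2\sum_i\E\big[\phi_i^2(\cA^4\Ind)_i\big]\le Cn\|\phi\|_{(4)}^2.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:BE} and \ref{thm:perfect}}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Put $f=n\Theta_n$ and $V=\var f=n\varsigma_n^2$. For $J\subset[n]$, let $f(J)$ be the value of $f$ when copy $1$ is used on $J$ and copy $0$ elsewhere. Define
\[
P_j=f(\emptyset)-f(\{j\}),\qquad Q_j^J=f(J\setminus\{j\})-f(J\cup\{j\}),\qquad \cE=\frac1{2n}\sum_j\E P_j^2 .
\]
Exchanging $\zeta_j^0$ and $\zeta_j^1$ changes the signs of both $P_j$ and $Q_j^J$. The Efron--Stein inequality says $V\le n\cE$.

\medskip\noindent\textbf{Step (1): Stein's method.}
We show that, if $V>0$,
\begin{equation}\label{eq:stein}
\dK(f)\le\frac1{2V}\max_J\sd\Big(\sum_jP_jQ_j^J\Big)+\frac2V\max_J\sd\Big(\sum_jP_j|Q_j^J|\Big).
\end{equation}
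Take independent uniform $t_1,\dots,t_n$. Then $f(\emptyset)-f([n])=\sum_jQ_j^{\{i:t_i<t_j\}}$. Let $J$ be the random set obtained by drawing a uniform $t$ and including each index independently with probability $t$. Then $J\setminus\{j\}$ has the law of $\{i:t_i<t_j\}$. The exchange symmetry gives, for every bounded statistic $g$,
\begin{equation}\label{eq:cov}
\mathrm{Cov}(g,f)=\frac12\,\E\sum_j\{g(\emptyset)-g(\{j\})\}Q_j^J .
\end{equation}

Let $\varphi$ be the bounded solution of $\varphi'(w)-w\varphi(w)=\Ind(w\le z)-\Phi(z)$. By \citet[Lemma 2.3]{CGS}, $|\varphi'|\le1$, and $w\varphi(w)$ is increasing and bounded by $1$ in absolute value. So $\psi(w)=w\varphi(w)+\Ind(w>z)$ is increasing, $|\psi|\le2$, and $|\varphi'(w)-\varphi'(w')|\le|\psi(w)-\psi(w')|$.

Put $\bar f=(f(\emptyset)-\E f)/\sqrt V$ and $p_j=P_j/\sqrt V$. Then
\[
\varphi(\bar f)-\varphi(\bar f-p_j)=p_j\varphi'(\bar f)-r_j,\qquad |r_j|\le p_j\{\psi(\bar f)-\psi(\bar f-p_j)\}.
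\]
Applying \eqref{eq:cov} to $g=\varphi(\bar f)$ yields
\[
\P(\bar f\le z)-\Phi(z)=\E\Big[\varphi'(\bar f)\Big(1-\frac1{2V}\E_J\sum_jP_jQ_j^J\Big)\Big]+\frac1{2\sqrt V}\,\E\sum_jr_jQ_j^J,
\]
where $\E_J$ averages over $J$ only. The factor in parentheses is centered, by \eqref{eq:cov} with $g=f$. Minkowski's inequality then bounds the first term by the first term of \eqref{eq:stein}. By the exchange symmetry, the second term is at most $V^{-1}\E[\psi(\bar f)\sum_jP_j|Q_j^J|]$ in absolute value, and $\sum_jP_j|Q_j^J|$ is centered for each $J$. This proves \eqref{eq:stein}.

\medskip\noindent\textbf{Step (2): First and second differences.}
Fix $J$, write $Q_j=Q_j^J$, and build $\cG$ with $\be$ the indicator of $J$. We have $f=n^{-1}\sum_{i,l}g_{il}$, where
\[
g_{il}=\big(\theta_1I_iI_{M(i)}+\theta_2I_iI_{N(i)}+\theta_3I_i\big)(Y_l),\qquad |g_{il}|\le3 .
\]
Among the selections in Lemma~\ref{lem:graph}(i), changing coordinate $j$ affects $g_{il}$ only if $i\in B(j)$ or $l=j$. So a first difference of $f$ in coordinate $j$ is at most $12\nu_j$. In particular, $P^2$ and $Q^2$ are tame and $\varsigma_n^2\le\cE\le C$.

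For $j\ne k$, a mixed second difference of $g_{il}$ vanishes unless both coordinates can affect it. This leaves at most $n\,\#(B(j)\cap B(k))+\nu_j+\nu_k$ pairs $(i,l)$. Put
\[
\rho_{jk}=\#(B(j)\cap B(k))+\frac{\nu_j+\nu_k}n .
\]
Let a prime denote the replacement of one of $\zeta_k^0,\zeta_k^1$ by $\zeta_k^2$. We have shown that, for all $j$, including $j=k$,
\begin{equation}\label{eq:second}
|P_j-P_j'|\le12\rho_{jk},\qquad |Q_j-Q_j'|\le12\rho_{jk}.
\end{equation}
The matrix $\rho$ is symmetric, and $\rho x=\cA^2x+\nu\bar x+\overline{\nu x}$. Hence $\rho^2\Ind$ is tame.

Let $\Xi$ be either sum in \eqref{eq:stein}. Then
\[
|\Xi-\Xi'|\le\sum_j|P_j-P_j'||Q_j|+\sum_j|P_j'||Q_j-Q_j'| .
\]
By exchangeability, the last sum has the law of $\sum_j|P_j||Q_j-Q_j'|$. Apply the Efron--Stein inequality to the $2n$ variables $\zeta_k^0,\zeta_k^1$, then \eqref{eq:second} and Cauchy--Schwarz:
\[
\var\,\Xi\le C\sum_k\E\Big\{\sum_j\rho_{jk}(|P_j|+|Q_j|)\Big\}^2\le C\sum_j\E\big[(P_j^2+Q_j^2)(\rho^2\Ind)_j\big].
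\]
Since $Q_j$ has the law of $P_j$ and $\cE\ge\varsigma_n^2$, Lemma~\ref{lem:graph}(iii) gives
\begin{equation}\label{eq:varXi}
\var\,\Xi\le Cn\cE\,\ell(\varsigma_n)^c .
\end{equation}

\medskip\noindent\textbf{Step (3): A reverse Efron--Stein inequality.}
We may assume $V\ge1$, since otherwise the theorem is trivial. Let $f-\E f=\sum_{S\ne\emptyset}f_S$ be the Hoeffding decomposition. For $k\ne j$, let $P_j^k$ be $P_j$ with $\zeta_k^0$ replaced by $\zeta_k^2$. Then
\[
V=\sum_S\E f_S^2,\qquad n\cE=\sum_S(\#S)\,\E f_S^2,\qquad \frac14\sum_{j\ne k}\E(P_j-P_j^k)^2=\sum_S(\#S)_2\,\E f_S^2 .
\]
The pair $(P_j,P_j^k)$ is exchangeable, and $|P_j-P_j^k|\le2|P_j|$ when $|P_j|\ge|P_j^k|$. With \eqref{eq:second}, this gives
\[
\E(P_j-P_j^k)^2\le2\,\E\min\{2|P_j|,12\rho_{jk}\}^2\le8\,\E\big[P_j^2\,\#(B(j)\cap B(k))\big]+\frac{288}{n^2}\,\E(\nu_j+\nu_k)^2 .
\]
By Lemma~\ref{lem:graph}(iii), the sum over $j\ne k$ is at most $Cn\cE\,\ell(\varsigma_n)^c+C$. Since $n\cE\ge V\ge1$, Cauchy--Schwarz yields
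\[
(n\cE)^2\le V\sum_S(\#S)^2\,\E f_S^2\le CVn\cE\,\ell(\varsigma_n)^c .
\]
Thus $n\cE\le CV\ell(\varsigma_n)^c$. Inserting this in \eqref{eq:varXi} and \eqref{eq:stein} gives $\dK(f)\le C\ell(\varsigma_n)^c/\sqrt V$.
\end{proof}

Below we use that, for every nonincreasing $\phi:\R\to[0,1]$,
\begin{equation}\label{eq:mono}
\Big|\int\phi\dd(\mu_n-\mu)\Big|\le\Delta_n:=\sup_t|F_n(t)-F(t)|,\qquad \E\Delta_n^4\le Cn^{-2}.
\end{equation}
The first bound holds because the level sets of $\phi$ are half-lines. The second follows from the Dvoretzky--Kiefer--Wolfowitz inequality.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Theorem~\ref{thm:BE}, it suffices to show that $\var f\gtrsim n^{1-2/d}$ for
\[
f=n\Theta_n=\frac1n\sum_{i,l}(I_iI_{M(i)}-I_i)(Y_l).
\]
Let $r=n^{-1/d}$. Choose a closed cube $Q$ inside the given one, on which $g$ is not almost everywhere constant. For $x\in Q$, let $\mathcal B(x,r)$ be the ball of radius $r$ about $x$, and put
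\[
p_x(t)=\P\{Y\ge t\mid\bW\in\mathcal B(x,r)\},\qquad \Sigma_x(t,t')=p_x(t\vee t')\{1-p_x(t\wedge t')\}.
\]

\medskip\noindent\textbf{Step (1): Local variability.}
Let $\Lambda_x=\{t:1/4\le p_x(t)\le3/4\}$, so that $\|\Sigma_x\|\ge\mu(\Lambda_x)/16$. Fix $t$. The map $x\mapsto p_x(t)$ is $O(1/r)$-Lipschitz, and converges almost everywhere to $\Ind\{g(x)\ge t\}$. Let $\chi$ be its truncation to $[1/4,3/4]$, with mean $\bar\chi$ over $Q$. The $L^1$ Poincar\'e inequality gives
\[
\int_Q|\chi-\bar\chi|\lesssim\int_Q|\nabla\chi|\lesssim r^{-1}\,\mathrm{vol}\{x\in Q:t\in\Lambda_x\}.
\]
The left side has a positive limit whenever $0<\P(Y\ge t\mid\bW\in Q)<1$. Such $t$ form a set of positive $\mu$-measure, because the law of $Y$ given $\bW\in Q$ is nondegenerate and dominated by $\mu$. Fatou's lemma gives $\int_Q\|\Sigma_x\|\dd x\gtrsim r$, and hence $\int_Q\|\Sigma_x\|^2\dd x\gtrsim r^2$. Averaging over translates of $12r\mathbb Z^d$, we find a $12r$-separated set $\mathcal X\subset Q$ with
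\begin{equation}\label{eq:cells}
\#\mathcal X\lesssim n,\qquad \sum_{x\in\mathcal X}\|\Sigma_x\|^2\gtrsim n^{1-2/d}.
\end{equation}

\medskip\noindent\textbf{Step (2): Shielded pairs.}
Call $x\in\mathcal X$ \emph{good} if three conditions hold: $\mathcal B(x,r)$ contains exactly two sample points; $\mathcal B(x,4r)$ contains no others; and every point of the sphere of radius $5r$ about $x$ is within distance $r$ of two sample points. This sphere is covered by boundedly many balls of radius $r/2$ centered on it. The bounds on the density therefore give $\P(x\text{ is good})\gtrsim1$, uniformly in $x$.

The two points of a good ball are mutual NNs. Any other sample point is at a distance $\varrho\ge4r$ from $x$, and has a neighbor within $|\varrho-5r|+r<\varrho-r$. So its NN is not in $\mathcal B(x,r)$.

Let $\cF$ record the marks, the ball $\mathcal B(x,r)$, $x\in\mathcal X$, containing each point (if any), and all observations outside the good balls. Then $M$ is $\cF$-measurable. Given $\cF$, the points of the good balls are independent, each with the law of $\bW$ conditioned on its ball.

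\medskip\noindent\textbf{Step (3): Hoeffding components.}
Work conditionally on $\cF$, and let $\{j,k\}$ be the pair in a good ball about $x$. Only the terms of $f$ with $i\in\{j,k\}$ involve both $Y_j$ and $Y_k$. Hence the Hoeffding component of $f$ indexed by $\{j,k\}$ is
\[
2\int(I_j-p_x)(I_k-p_x)\dd\bar\mu_n+O(1/n),\qquad \bar\mu_n=\E(\mu_n\mid\cF).
\]
By \eqref{eq:mono}, replacing $\bar\mu_n$ by $\mu$ changes this by at most $8\,\E(\Delta_n\mid\cF)$. The conditional second moment of $\ip{I_j-p_x}{I_k-p_x}$ is $\|\Sigma_x\|^2$. Orthogonality of the components and \eqref{eq:cells} now give
\[
\var f\ge2\sum_{x\in\mathcal X}\P(x\text{ is good})\,\|\Sigma_x\|^2-O(1)\gtrsim n^{1-2/d}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:var}}

Let $\cF^W$ be generated by all the $\bW_i$ and all the marks, and define $\cF^Z$ likewise. Put
\[
\Gamma^M=\sum_iu_i+\sum_{i<j}u_{ij},\qquad \Gamma^N=\sum_iv_i+\sum_{i<j}v_{ij},\qquad S_n=\sum_iL_i+\Gamma^M-s\Gamma^N .
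\]

\begin{lemma}[H\'ajek representation]\label{lem:hajek}
Under every law, $\var(n\tT_n-S_n)=o(n)$. Hence $\sigma_n^2=\var(S_n)/n+o(1)$.
\end{lemma}

\begin{proof}
Let $H_n=n^{-1}\sum_i(I_iI_{M(i)}-sI_iI_{N(i)}-TI_i)$. Then $\tT_n=\int H_n\dd\mu_n$, so
\[
n\tT_n=n\int H_n\dd\mu+\sum_ih(Y_i)+\mathcal R,\qquad \mathcal R=n\int(H_n-h)\dd(\mu_n-\mu).
\]
Since $I_1^2=I_1$, we have $h=\E[(G_1^W)^2-s(G_1^Z)^2-TI_1]$. Conditioning on $\cF^W$ and on $\cF^Z$ gives
\[
\E H_n-h=\E\big[G_1^W(G_{M(1)}^W-G_1^W)\big]-s\,\E\big[G_1^Z(G_{N(1)}^Z-G_1^Z)\big].
\]
This tends to zero in $L^2(\mu)$ by Lemma~\ref{lem:stone}(i). Also $\var H_n(t)\le C/n$ by Lemma~\ref{lem:local}. Thus $\E\|H_n-h\|^2\to0$.

Resample $\zeta_j$, and denote the new values by $H_n^j$ and $Y_j'$. The change in $\mathcal R$ is
\[
n\int(H_n-H_n^j)\dd(\mu_n-\mu)+(H_n^j-h)(Y_j)-(H_n^j-h)(Y_j').
\]
The function $n(H_n-H_n^j)$ is a combination of at most $6\nu_j$ indicators of half-lines, with coefficients in $[-1,1]$. So the first term is at most $6\nu_j\Delta_n$ in absolute value. Since $Y_j$ is independent of $H_n^j$, the second term has second moment $\E\|H_n-h\|^2$. The third has the law of $(H_n-h)(Y_j)$, which is within $6\nu_j/n$ of the second. The Efron--Stein inequality gives $\var\,\mathcal R=o(n)$. We have also shown that
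\begin{equation}\label{eq:Hn}
\E\{(H_n-h)(Y_1)\}^2\to0 .
\end{equation}

Next, with $G=G^W$,
\[
\ip{I_i}{I_j}=\ip{\eps_i}{\eps_j}+a_i+a_j+\|G_i\|^2+r_{ij},\qquad r_{ij}=\ip{\eps_i-\eps_j+G_i}{G_j-G_i}.
\]
Since $2a_i+\|G_i\|^2=\|I_i\|^2-\|\eps_i\|^2$, it follows that
\[
\sum_i\ip{I_i}{I_{M(i)}}=\Gamma^M+\sum_i\big(\|I_i\|^2-\|\eps_i\|^2\big)+\sum_ir_{iM(i)} .
\]
The last sum has variance $o(n)$ by Lemmas~\ref{lem:local} and \ref{lem:stone}(i). The same argument applies to $N$, with $\eta$ and $G^Z$. In $n\int H_n\dd\mu$, the terms $\|I_i\|^2$ cancel because $1-s-T=0$. This proves the first claim. The second follows because $\sigma_n\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
(i) Given $\cF^W$, the $Y_i$ are independent, $u_i$ is centered in $Y_i$, and $u_{ij}$ is centered in each of $Y_i$ and $Y_j$. So $u_i$ is orthogonal to every term not involving $Y_i$, and $u_{ij}$ is orthogonal to every term not involving both $Y_i$ and $Y_j$. Given $\cF^Z$, the same holds for $v_i$ and $v_{ij}$, with $(\bX_i,Y_i)$ in place of $Y_i$. Therefore
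\begin{gather*}
\E(\Gamma^M)^2=\E\Big[\sum_iu_i^2+\sum_{i<j}u_{ij}^2\Big],\qquad \E(\Gamma^N)^2=\E\Big[\sum_iv_i^2+\sum_{i<j}v_{ij}^2\Big],\\
\E\,\Gamma^M\Gamma^N=\E\Big[\sum_iu_iv_i+\sum_{i\ne j}u_iv_{ij}+\sum_{i<j}u_{ij}v_{ij}\Big].
\end{gather*}
Also $\E[\Gamma^M\sum_iL_i]=n\,\E[(D_1^M-1)a_1L_1]=o(n)$ by Lemma~\ref{lem:stone}(ii), and likewise for $\Gamma^N$. Thus $\var(S_n)/n=\E\Psi_1+o(1)$, and Lemma~\ref{lem:hajek} applies.

(ii) We have $\E(\ip{\eps_i}{\eps_j}^2\mid\cF^W)=\ip{\Sigma_i^W}{\Sigma_j^W}$ for $i\ne j$. By Lemma~\ref{lem:stone}(i), under every law,
\begin{equation}\label{eq:Sigma}
\E\sum_jA_{1j}^M\big|\ip{\Sigma_1^W}{\Sigma_j^W}-\omega_1^W\big|\le2\,\E\|\Sigma_{M(1)}^W-\Sigma_1^W\|\to0,
\end{equation}
and the same holds for $(\bZ,N)$. Lemma~\ref{lem:poisson}(i) and bounded convergence now give
\[
\E u_1^2\to\ko_d\,\E a_1^2,\qquad \tfrac12\E\sum_ju_{1j}^2\to(1+\kq_d)\,\E\omega_1^W,
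\]
with the analogous limits for $v$.

Given $\cF^W$, the expectations of $u_1v_1$ and of $u_1\sum_jv_{1j}$ both have the form $(D_1^M-1)\psi_n$, with $\psi_n$ as in Lemma~\ref{lem:poisson}(ii) once $\bW_1$ is fixed. Also $|u_{1j}v_{1j}|\le A_{1j}^MA_{1j}^N$. So all three cross terms in $\E\Psi_1$ tend to zero, which proves \eqref{eq:five}.

If $T<1$, then $\E\|\eps_1\|^2=s\kappa>0$. Hence $\E\omega_1^W>0$ and $\sigma^2>0$, and the CLT follows from Theorem~\ref{thm:BE}. If $T=1$, then $s=0$ and $\eps_i=0$. Hence $\sigma^2=0$, and the CLT follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) This is Theorem~\ref{thm:BE} with $\theta=(1,-s,-T)$.

(ii) Given $\cF^W$, the difference $\eta_i-\eps_i$ is constant. So the second-order Hoeffding component of $S_n$ in the responses is $\sum_{i<j}(A_{ij}^M-sA_{ij}^N)\ip{\eps_i}{\eps_j}$. Its summands are orthogonal. Keeping only the pairs with $A_{ij}^M>0$ and using \eqref{eq:Sigma}, we get
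\[
\sigma_n^2\ge\frac12\,\E\Big[\omega_1^W\sum_{j:A_{1j}^M>0}(A_{1j}^M-sA_{1j}^N)^2\Big]-o(1).
\]
Since $x^2\ge2Tx-T^2$, the inner sum is at least
\[
2T\big\{(1+D_1^M)-s(1+D_1^N)\big\}-T^2(1+D_1^M).
\]
By Lemma~\ref{lem:stone}(ii), both degrees may be replaced by $1$ in the limit. The last expression then equals $2T^2$. This proves the lower bound, and $\E\omega_1^W>0$ for $T<1$ as above.

(iii) If $T=0$, then $\eps_i=\eta_i$, $a_i=b_i$, $\Sigma_i^W=\Sigma_i^Z$ and $L_i=0$. Lemma~\ref{lem:hajek}, together with \eqref{eq:Sigma} for both graphs, gives
\begin{equation}\label{eq:null}
\sigma_n^2=\E\big[(D_1^M-D_1^N)^2a_1^2\big]+\frac12\,\E\Big[\omega_1^Z\sum_j(A_{1j}^M-A_{1j}^N)^2\Big]+o(1).
\end{equation}
Both integrands vanish outside the event defining $\pi_n$. By Cauchy--Schwarz and Lemma~\ref{lem:deg}, $\sigma_n^2\le C\pi_n^{1/2}+o(1)$. Conversely, for every $\delta>0$,
\[
\sigma_n^2\ge\frac\delta2\big\{\pi_n-\P(0<\omega_1^Z\le\delta)\big\}-o(1).
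\]
This proves the equivalence.

Under the stated sufficient condition, there is a rational half-space $E\subset\R^p$ such that, with $m(z)=\P(\bX\in E\mid\bZ=z)$, the event $\{\omega_1^Z>0,\ 0<m(\bZ_1)<1\}$ has positive probability. Conditioning on $\cF^Z$ and using Lemma~\ref{lem:stone}(i),
\[
\P\big(\omega_1^Z>0,\ \bX_1\in E,\ \bX_{N(1)}\notin E\big)\to\E\big[\Ind(\omega_1^Z>0)\,m(\bZ_1)\{1-m(\bZ_1)\}\big]>0 .
\]
In contrast, the probability that some $j$ with $A_{1j}^M>0$ has $\Ind_E(\bX_j)\ne\Ind_E(\bX_1)$ is at most $2\,\P\{\Ind_E(\bX_{M(1)})\ne\Ind_E(\bX_1)\}$. This tends to zero by the same lemma. Hence $\liminf_n\pi_n>0$.

(iv) If $T=1$, then $S_n=0$, so $\sigma_n\to0$. Moreover $\tT_n=\Theta_n$ with $\theta=(1,0,-1)$, so Theorem~\ref{thm:perfect} applies.
\end{proof}

\section{Proofs of the remaining results in Section~\ref{sec:theory}}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
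Let $\varsigma(t)=\sqrt n\,\sd(\tau_n-t\kappa_n)$. Since $\sqrt n\,\sd(\kappa_n)\le C$, this function is $C$-Lipschitz. Hence $\overline\sigma_n-\sigma_n\to0$, and Chebyshev's inequality gives $\P(\kappa_n=0)=O(1/n)$.

For $|x|\le n^{1/4}$, put $t=\overline T_n+x\overline\sigma_n/(\sqrt n\,\E\kappa_n)$. Then $\E(\tau_n-t\kappa_n)=-x\overline\sigma_n/\sqrt n$ and $\varsigma(t)=\overline\sigma_n\{1+O(|x|/\sqrt n)\}$. For large $n$ we have $|t|\le2$, so Theorem~\ref{thm:BE} applies to $(\tau_n-t\kappa_n)/3$. Uniformly in these $x$,
\[
\P(T_n\le t)=\P(\tau_n-t\kappa_n\le0)+O(n^{-1})=\Phi\Big(\frac{x\overline\sigma_n}{\varsigma(t)}\Big)+O(n^{-1/2})=\Phi(x)+O(n^{-1/2}).
\]
The range $|x|>n^{1/4}$ follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $Y$ be Bernoulli$(1/2)$ and independent of $\bW=(\lambda\bX^0,\bZ)$, where $(\bX^0,\bZ)$ is uniform on $[0,1]^d$ and $\lambda\in[0,1]$. Then $T=0$, and $\E\tau_n=0$ by symmetry. Distances have no ties almost surely, so $\sigma_n$ is continuous in $\lambda$. It vanishes at $\lambda=0$, and at $\lambda=1$ it has a positive limit by Theorem~\ref{thm:var}. So for large $n$ it takes every value in a fixed interval $(0,\delta]$.

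With $n_1=\sum_iY_i$, we have $R_i\wedge R_j=n-n_1+n_1Y_iY_j$. Thus $\tau_n$ is an integer multiple of $n_1/n^2$, and Hoeffding's inequality gives
\[
\P\{0<\tau_n\le1/(5n)\}\le\P(n_1<n/4)\le e^{-n/8}.
\]
Therefore $2\,\dK(\tau_n)\ge\Phi\{1/(5\sqrt n\,\sigma_n)\}-1/2-e^{-n/8}$. Since $\sigma_n\le C$, the claim follows after decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
We have $|\Psi_i|\le C\nu_i^2$. By Lemma~\ref{lem:local} and Theorem~\ref{thm:var}(i), $n^{-1}\sum_i\Psi_i-\sigma_n^2\to0$ in probability. Put
\[
\delta_i=\|\widehat G_i^W-G_i^W\|+\|\widehat G_i^Z-G_i^Z\|+|\widehat h(Y_i)-h(Y_i)|+|\widehat T-T|+\Delta_n .
\]
Conditioning on $\cF^W$ gives
\[
\E\|\widehat G_1^W-G_1^W\|^2\le\frac2K+\frac2K\,\E\sum_{j:1\to_Kj}\|G_j^W-G_1^W\|^2 .
\]
This tends to zero by Lemma~\ref{lem:stone}(i), and likewise for $\bZ$. Using also \eqref{eq:Hn}, the bound $|\widehat h-H_n|\le2|\widehat T-T|$, and the consistency of $T_n$, we get $\|\delta\|_{(2)}\to0$.

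Every inner product in $\widehat\Psi_i$ is a signed sum of integrals of nonincreasing $[0,1]$-valued functions. So \eqref{eq:mono} controls the change from $\mu_n$ to $\mu$, and $|\widehat\Psi_i-\Psi_i|\le C\nu_i^2(\cA\delta)_i$. Consequently,
\[
\frac1n\sum_i\E|\widehat\Psi_i-\Psi_i|\le C\|\delta\|_{(2)}\|\cA(\nu^2)\|_{(2)}\to0 .
\]
This proves consistency. Finally, on $\{\kappa_n>0\}$,
\[
\kappa_n(T_n-\overline T_n)=\tT_n-\E\tT_n+(T-\overline T_n)(\kappa_n-\E\kappa_n)=\tT_n-\E\tT_n+o_\P(n^{-1/2}),
\]
and under \eqref{eq:bias},
\[
T_n^{\rm bc}-T=\frac{\tT_n-\E\tT_n+o_\P(n^{-1/2})}{\kappa+o_\P(1)} .
\]
The remaining claims follow from Theorem~\ref{thm:main}(i) and Slutsky's theorem.
\end{proof}

\end{document}
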